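\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\pH}{{}^{p}\!\mathcal H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}
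\title[GV invariants of rigid sections]{Gopakumar--Vafa invariants of rigid sections,\\ one fiber at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35, 14J27, 14D20}
\keywords{Gopakumar--Vafa invariants, elliptic Calabi--Yau threefold, Fourier--Mukai transform, Hilbert scheme of points}

\begin{document}
\begin{abstract}
Let $X\to B$ be a Weierstrass Calabi--Yau threefold, and let $C$ be an infinitesimally rigid section of a smooth elliptic surface $Y\subset X$ over a curve $D\subset B$. Zhao proved that the stable sheaves on $C$ with $n$ added fibers form a component $\Pic^d(D)\times Y^{[n]}$ of the moduli space, and computed its Gopakumar--Vafa contribution. We give a short proof of this theorem. The sheaves are classified by removing one fiber at a time, and their tangent spaces are bounded by Serre duality and two exact sequences. The proof needs no comparison theorem for moduli spaces, no N\'eron--Severi lattice, and no obstruction theory.
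\end{abstract}
\maketitle

\section{Introduction}

Zhao computes the Gopakumar--Vafa (GV) contribution of a rigid section with added fibers in a compact elliptic Calabi--Yau threefold \cite[Theorem~1.1]{Zhao}. The answer on the elliptic surface containing the section goes back to Yoshioka \cite[Theorem~3.15]{Yoshioka} and, in the rational case, to Hosono, Saito, and Takahashi \cite[Theorem~4.7 and Proposition~4.8]{HST}. The threefold raises two further questions. Which stable sheaves have the given support, and why can they not deform away from the surface? Proposition~\ref{prop:points} and Lemma~\ref{lem:ext} answer these questions by reducing both to the case of no added fibers.

Zhao's proof passes through the whole moduli space of the curve class. It uses Diaconescu's theorem to identify this space with a moduli space of adiabatically stable two-dimensional sheaves \cite[Theorem~1.1]{Diaconescu}. It then constructs a support morphism to a linear system on the base, and determines a scheme-theoretic fiber by Grothendieck--Riemann--Roch and the Shioda--Tate theorem \cite[\S\S2--3]{Zhao}. Deformations normal to the surface are excluded by the obstruction theory of Huybrechts and Thomas \cite{HT}, followed by a lifting argument for divisors \cite[Proposition~5.1]{Zhao}. The proof below uses none of these steps.

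All varieties are complex. Let $\pi:X\to B$ be a Weierstrass fibration with integral fibers over a del Pezzo surface, where $X$ is a smooth projective threefold with $K_X\cong\OO_X$ and $H^1(X,\OO_X)=0$. Denote the zero section by $\sigma$, its image by $S$, and the fiber class by $f$, and assume that
\begin{equation}\label{eq:lattice} H_2(X,\Z)=\sigma_*H_2(B,\Z)\oplus\Z f. \end{equation}
The additional conditions on the discriminant and on $\Pic(X)$ in \cite{Zhao} will not be needed.

Fix a smooth connected curve $D\subset B$ of genus $g$ such that $Y:=\pi^{-1}(D)$ is smooth. Let $p:Y\to D$ be the induced fibration, with fibers $f_x$ and zero section $O$. For a section $C\subset Y$ put
\[ \chi_Y:=\chi(\OO_Y)=-K_B\cdot D,\qquad r(C):=\chi_Y+C\cdot O. \]
The integer $r(C)$ is half the Mordell--Weil height of $C$ \cite[Theorem~8.6]{Shioda}. We write $Y^{[n]}$ for the Hilbert scheme of $n$ points, $D^{(n)}$ for the symmetric product, and $\rho_n:Y^{[n]}\to D^{(n)}$ for the map $Z\mapsto p_*[Z]$.

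A one-dimensional sheaf $\F$ with $\chi(\F)=1$ is \emph{stable} if each proper subsheaf has $\chi\leq0$, or equivalently if each nonzero quotient has $\chi\geq1$. Such a sheaf is pure. The stable sheaves of class $\beta$ have a projective moduli scheme $M_\beta$, with support morphism $h_\beta:(M_\beta)_{\mathrm{red}}\to\Chow_\beta(X)$.

We need Maulik and Toda's definition of GV invariants only for a smooth connected component $M\subset M_\beta$ with its canonical orientation $K_M$. The sheaf of vanishing cycles is then $\Q_M[\dim M]$. The orientation is \emph{Calabi--Yau} if $K_M$ is a pullback from the Stein factor of $h_\beta|_M$ \cite[Definition~A.4]{MT}. In that case the contributions $n_h^M$ are given by \cite[Definition~3.7]{MT}
\begin{equation}\label{eq:gv} \sum_{a\in\Z}\chi\bigl(\pH^aRh_{\beta*}\Q_M[\dim M]\bigr)y^a=\sum_{h\geq0}n^M_hw^h,\qquad w:=y+2+y^{-1}, \end{equation}
where $\pH^a$ is perverse cohomology and $\chi$ is the Euler characteristic of hypercohomology.

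\begin{theorem}[{Zhao \cite[Theorem~1.1]{Zhao}}]\label{thm:main}
Suppose that the section $C\subset Y$ satisfies $H^0(C,N_{C/X})=0$. For $n\geq0$, set $\beta=\sigma_*[D]+(r(C)+n)f$, and let $M_{C,n}\subset M_\beta$ consist of the sheaves whose support cycle has the form
\begin{equation}\label{eq:cycle} [C]+\sum_{x\in D}m_x[f_x],\qquad \sum_{x\in D}m_x[x]\in D^{(n)}. \end{equation}
\begin{enumerate}
\item The locus $M_{C,n}$ is a smooth projective connected component of $M_\beta$, and
\[ M_{C,n}\cong\Pic^{g+r(C)}(D)\times Y^{[n]}. \]
\item The support morphism factors through $Y^{[n]}$. Its value at $(N,Z)$ is the cycle \eqref{eq:cycle} with $\sum m_x[x]=\rho_n(Z)$.
\item The canonical orientation of $M_{C,n}$ is Calabi--Yau.
\item The GV contributions $n^C_{h,n}$ of $M_{C,n}$ satisfy
\begin{equation}\label{eq:product} \sum_{n,h\geq0}n^C_{h,n}w^hq^n=w^g\prod_{m\geq1}\frac{(1+yq^m)^{2g-2}(1+y^{-1}q^m)^{2g-2}}{(1-q^m)^{12\chi_Y+4g-4}}. \end{equation}
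They vanish outside the range $g\leq h\leq g+n$. The coefficients of $q^0$ and $q^1$ are $w^g$ and $12\chi_Yw^g+(2g-2)w^{g+1}$.
\end{enumerate}
\end{theorem}

The proof rests on two observations. First, if $n>0$, a stable sheaf with cycle \eqref{eq:cycle} is a nonsplit extension of a smaller stable sheaf by a degree-zero sheaf on one fiber. The Fourier--Mukai transform turns the extension class into a nonzero map onto a skyscraper sheaf, so each added fiber adds one point to a subscheme $Z\subset Y$. Second, twisting a line bundle on $Y$ by the ideal of $n$ points raises the dimension of its self-$\Ext^1$ on $X$ by at most $2n$. Rigidity therefore only has to be applied to a line bundle on $C$.

The description of the transformed sheaves is due to Yoshioka on the surface and to Zhao on the threefold. Zhao obtains the filtration by fiber sheaves as a consequence of this description \cite[end of the proof of Theorem~3.1]{Zhao}; we run the argument in the opposite direction. A similar translation of stability into surjectivity occurs for Higgs bundles \cite{Groechenig}. Testing homological dimension against skyscraper sheaves, as in Lemma~\ref{lem:sub}, is a method of Bridgeland and Maciocia \cite[\S5]{BM}.

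There are related results on deformations. Gholampour, Sheshmani, and Thomas treat ideal sheaves on sufficiently positive divisors using Joyce--Song pairs \cite{GST}. For smooth hyperplane sections of the quintic, Sheshmani splits off the Hilbert scheme of points to all orders by Hilbert--Burch reconstruction \cite[Proposition~3.6]{Sheshmani}. We need only a first-order inequality, which has a direct proof.

For the orientation and the product formula we follow Zhao's route through the theorems of Beauville and G\"ottsche--Soergel \cite[\S\S4--5]{Zhao}; see also \cite{Zhang}. Our only change there is to shorten the arguments. The product needs just the Euler numbers of $Y$ and $D$, and the Stein factor need not be computed.

Section~\ref{sec:FM} computes two Fourier--Mukai transforms, and Section~\ref{sec:points} classifies the stable sheaves. Section~\ref{sec:series} evaluates the generating series. Section~\ref{sec:tangent} bounds the tangent spaces and proves Theorem~\ref{thm:main}.

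\section{Sections and fibers under the Fourier--Mukai transform}\label{sec:FM}

Sheaves on subvarieties of $X$ are regarded as sheaves on $X$, and $k_z$ is the skyscraper sheaf at a closed point $z$. Put
\[ A:=\OO_X(S)\otimes\pi^*K_B^{-1}. \]
By adjunction $A$ is trivial on $S$. It has degree $1$ on a fiber and degree $r(C)$ on $C$. Since $\pi_*[C]=[D]$, the decomposition \eqref{eq:lattice} gives $[C]=\sigma_*[D]+r(C)f$. Thus the cycles \eqref{eq:cycle} have class $\beta$.

Let $I_\Delta$ be the ideal of the diagonal in $X\times_BX$, and let $p_1,p_2$ be the projections. For a Weierstrass fibration with integral fibers, the functor
\[ \Phi(G):=A\otimes Rp_{2*}\bigl(I_\Delta\otimes^{\mathbf L}p_1^*(G(S))\bigr) \]
is an autoequivalence of $D^b(X)$ \cite[Theorem~1.2]{BM}\cite[Theorem~2.12]{BK}. This is the only result on elliptic Fourier--Mukai transforms that we quote. The normalization agrees with that of \cite{Zhao}. The functor is local over $B$, and the ideal sequence of the diagonal and flat base change give an exact triangle
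\begin{equation}\label{eq:triangle} \Phi(G)\otimes A^{-1}\longrightarrow\pi^*R\pi_*(G(S))\longrightarrow G(S), \end{equation}
in which the second arrow is adjunction.

For $N\in\Pic(D)$, define line bundles on $C$ and on $Y$ by
\[ G_N:=(p^*N\otimes A^{-1})|_C,\qquad L_N:=\OO_Y(O-C)\otimes p^*N. \]
Every line bundle on $C$ is of the form $G_N$, and $\chi(G_N)=1$ exactly when $\deg N=g+r(C)$.

For a point $z\in X$, let $\Gamma$ be the fiber through $z$ and let $I_z\subset\OO_\Gamma$ be the ideal of $z$. Since $\Gamma$ is Gorenstein, the dual of $I_z$ on $\Gamma$ fits into an exact sequence
\begin{equation}\label{eq:dual} 0\longrightarrow\OO_\Gamma\longrightarrow I_z^\vee\longrightarrow k_z\longrightarrow0. \end{equation}
Set $P_z:=I_z^\vee(-S)$. This is a rank-one torsion-free sheaf on $\Gamma$ with $\chi(P_z)=0$. As $\Gamma$ is integral, each nonzero proper subsheaf of $P_z$ has finite colength, and hence has $\chi<0$.

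\begin{lemma}\label{lem:transforms}
We have $\Phi(G_N)\cong L_N$ and $\Phi(P_z)\cong k_z[-1]$.
\end{lemma}
\begin{proof}
For $G=G_N$, the second arrow of \eqref{eq:triangle} is the restriction of $p^*(N\otimes K_B|_D)$ from $Y$ to $C$. Its kernel is $p^*(N\otimes K_B|_D)(-C)=L_N\otimes A^{-1}$.

Serre duality on $\Gamma$ gives $h^0(I_z^\vee)=h^1(I_z)=1$, and $\chi(I_z^\vee)=1$ then gives $h^1(I_z^\vee)=0$. So for $G=P_z$, the second arrow of \eqref{eq:triangle} is the inclusion in \eqref{eq:dual}.
\end{proof}

\section{Stable sheaves and extensions by a fiber}\label{sec:points}

In this section $C$ is any section of $p$, rigid or not. A pure sheaf with cycle $[C]$ is a line bundle on $C$: the ideal of $C$ annihilates it generically, hence everywhere by purity.

\begin{lemma}\label{lem:extension}
Let $0\to P_z\to\F\to\F'\to0$ be exact, where $\F'$ is one-dimensional and $\chi(\F')=1$. Then $\F$ is stable if and only if $\F'$ is stable and the sequence does not split.
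\end{lemma}
\begin{proof}
Suppose $\F$ is stable. Quotients of $\F'$ are quotients of $\F$, so $\F'$ is stable. A splitting would give $\F$ the quotient $P_z$, with $\chi=0$.

Conversely, suppose $\F'$ is stable and $G\subsetneq\F$ has $\chi(G)\geq1$. Since $\chi(G\cap P_z)\leq0$, the image of $G$ in $\F'$ has $\chi\geq1$, so it is all of $\F'$. It follows that $\chi(G\cap P_z)=0$, so $G\cap P_z$ is $0$ or $P_z$. The second case gives $G=\F$, and in the first case $G$ splits the sequence.
\end{proof}

\begin{lemma}\label{lem:sub}
A stable sheaf $\F$ with cycle \eqref{eq:cycle} and $n\geq1$ contains $P_z$ for some $z\in Y$.
\end{lemma}
\begin{proof}
The proper quotients of $P_z$ have finite length and $\F$ is pure, so a nonzero map $P_z\to\F$ is injective, and then $z\in Y$. Suppose therefore that $\Hom(P_z,\F)=0$ for all $z\in X$. By Serre duality, $\Ext^3(\F,P_z)=0$. Also $\Hom(\F,P_z)=0$, because a nonzero image would have both $\chi\geq1$ and $\chi\leq0$. For $E:=\Phi(\F)$, Lemma~\ref{lem:transforms} now gives
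\[ \Hom(E,k_z[j])=\Ext^{j+1}(\F,P_z)=0\qquad\text{for }j\neq0,1. \]
Over the local ring $(R,\mathfrak m)$ of $X$ at $z$, the minimal free resolution of $E$ therefore has the form $\alpha:R^a\to R^b$, in degrees $-1$ and $0$, with entries in $\mathfrak m$.

Outside finitely many fibers, $\F$ is isomorphic to $\OO_C$. There $E$ is isomorphic to $\OO_Y(O-C)$, by Lemma~\ref{lem:transforms}. The omitted fibers have codimension two in $X$. Hence $a=b$, the map $\alpha$ is injective, and $\det\alpha$ vanishes to order one along $Y$ and along no other divisor. That is, $\det\alpha\in\mathfrak m^a$ is a local equation of $Y$. Since $Y$ is smooth, $a=1$ for $z\in Y$ and $a=0$ otherwise. Thus $E$ is a line bundle on $Y$.

This line bundle differs from $\OO_Y(O-C)$ by a divisor supported on fibers. The fibers are integral, so $E\cong L_N$ for some $N$. Then $\F\cong G_N$, contrary to $n\geq1$.
\end{proof}

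\begin{proposition}\label{prop:points}
The functor $\Phi$ gives a bijection between the isomorphism classes of stable sheaves with cycle of the form \eqref{eq:cycle} and those of the sheaves
\[ I_Z\otimes L_N,\qquad (N,Z)\in\Pic^{g+r(C)}(D)\times Y^{[n]}, \]
where $I_Z\subset\OO_Y$ is the ideal of $Z$. Under this bijection, $\sum m_x[x]=\rho_n(Z)$.
\end{proposition}
\begin{proof}
For $n=0$ the stable sheaves are the line bundles on $C$ with $\chi=1$, and Lemma~\ref{lem:transforms} applies. Let $n\geq1$ and argue by induction. By Lemmas~\ref{lem:extension} and~\ref{lem:sub}, the stable sheaves with $n$ fibers are exactly the nonsplit extensions
\[ 0\longrightarrow P_z\longrightarrow\F\longrightarrow\F'\longrightarrow0, \]
where $z\in Y$ and $\F'$ is stable with $n-1$ fibers. Write $\Phi(\F')=I_{Z'}\otimes L_N$. Then
\[ \Ext^1(\F',P_z)=\Hom(I_{Z'}\otimes L_N,k_z). \]
A nonzero map to $k_z$ is surjective, so $\Phi(\F)$ is the kernel of the map corresponding to the extension class. These kernels are exactly the sheaves $I_Z\otimes L_N$ with $Z\supset Z'$ and $[Z]=[Z']+[z]$. Every subscheme $Z$ of length $n$ contains one of length $n-1$, so all pairs $(N,Z)$ occur. Finally, $[\F]=[\F']+[f_{p(z)}]$.
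\end{proof}

\section{Perverse Euler polynomials and symmetric powers}\label{sec:series}

Put $Q_n(y):=\sum_a\chi\bigl(\pH^aR\rho_{n*}\Q_{Y^{[n]}}[2n]\bigr)y^a$. For a partition $\lambda=(\lambda_1,\ldots,\lambda_k)$ of $n$ in which the part $m$ occurs $k_m$ times, let $\mathfrak S_\lambda=\prod_m\mathfrak S_{k_m}$ permute the equal parts. Let $\nu_\lambda:Y^k/\mathfrak S_\lambda\to Y^{(n)}$ send $(z_i)$ to $\sum\lambda_i[z_i]$. G\"ottsche and Soergel prove that the Hilbert--Chow morphism $\gamma:Y^{[n]}\to Y^{(n)}$ of a smooth surface satisfies \cite[Theorem~3 and Proposition~1]{GS}\cite[Theorem~4.1.1]{dCM}
\begin{equation}\label{eq:GS} R\gamma_*\Q_{Y^{[n]}}[2n]\cong\bigoplus_{\lambda\vdash n}\nu_{\lambda*}\Q_{Y^k/\mathfrak S_\lambda}[2k]. \end{equation}

\begin{lemma}\label{lem:series}
The series $\sum_{n\geq0}Q_n(y)q^n$ is the infinite product in \eqref{eq:product}.
\end{lemma}
\begin{proof}
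By the decomposition theorem \cite[Th\'eor\`eme~6.2.5]{BBD}, $\K:=Rp_*\Q_Y[2]$ is a direct sum $\bigoplus_a\K_a[-a]$ with each $\K_a$ perverse. The complex $\K$ has no cohomology sheaves in positive degree, and $\mathcal H^0(\K)=\Q_D$ because the fibers are integral. A perverse sheaf on a curve lives in degrees $-1$ and $0$, with finite support in degree $0$. Hence $\K_a=0$ for $a>1$ and $\K_1=\Q_D[1]$. By Verdier duality the same holds with $a$ replaced by $-a$.

Regard $V_a:=\HH^*(D,\K_a[-a])$ as a super vector space using the parity of the cohomological degree, and write $e$ for even minus odd dimension. Grade $V:=\bigoplus V_a$ by $a$. Then $e(V)$ is the Euler number of $Y$. It equals $12\chi_Y$ by Noether's formula, since $K_Y=p^*N_{D/B}$ has square zero. Thus
\begin{equation}\label{eq:euler} e(V_{\pm1})=2-2g,\qquad e(V_0)=12\chi_Y+4g-4. \end{equation}

The direct image on $D^{(n)}$ of the summand of \eqref{eq:GS} indexed by $\lambda$ is $(\mu_{\lambda*}\K^{\boxtimes k})^{\mathfrak S_\lambda}$, where $\mu_\lambda:D^k\to D^{(n)}$ is the finite map $(x_i)\mapsto\sum\lambda_i[x_i]$. External products, finite direct images, and invariants under a finite group preserve perversity. So the hypercohomology of this summand, graded by perverse degree, is
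\[ (V^{\otimes k})^{\mathfrak S_\lambda}=\bigotimes_m\Sym^{k_m}V, \]
with symmetric powers taken in the super sense. A graded piece $U$ of perverse degree $a$ contributes $e(U)(-y)^a$ to $Q_n(y)$. Since $\sum_ke(\Sym^kU)t^k=(1-t)^{-e(U)}$ for every finite-dimensional super vector space $U$, summing over all partitions gives
\[ \sum_{n\geq0}Q_n(y)q^n=\prod_{m\geq1}\prod_{a=-1}^{1}\bigl(1-(-y)^aq^m\bigr)^{-e(V_a)}. \]
Now substitute \eqref{eq:euler}.
\end{proof}

\section{Tangent spaces and the ambient component}\label{sec:tangent}

Recall Fogarty's theorem that $Y^{[n]}$ is smooth and connected of dimension $2n$ \cite[Theorem~2.4]{Fogarty}. In particular, its tangent space $\Hom_Y(I_Z,\OO_Z)$ at $Z$ has dimension $2n$. The next lemma holds for any smooth projective surface in a smooth projective threefold with trivial canonical bundle. All $\Ext$ groups are taken on $X$.

\begin{lemma}\label{lem:ext}
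Let $L$ be a line bundle on $Y$, let $Z\in Y^{[n]}$, and put $J=I_Z\otimes L$. Then
\[ \dim\Ext^1(J,J)\leq\dim\Ext^1(L,L)+2n. \]
\end{lemma}
\begin{proof}
Let $T=L|_Z$, and consider the sequence $0\to J\xrightarrow{\iota}L\xrightarrow{\kappa}T\to0$. We first show that
\[ \kappa^*:\Ext^1(T,T)\longrightarrow\Ext^1(L,T) \]
is surjective. Both groups are sums of local terms at the points of $Z$. We may therefore work over $R=\C[[u,v,s]]$, with $L=R/(s)$ and $T=R/(s,I)$ for an ideal $I\subset\C[[u,v]]$. Then $\Ext^1_R(L,T)=T$, the class of an extension being $s$ times a lift of $1\in L$. The self-extension
\[ 0\longrightarrow T\xrightarrow{\ s\ }R/(s^2,I)\longrightarrow T\longrightarrow0, \]
which moves $Z$ off the surface, pulls back to the generator $1\in T$. As $\kappa^*$ is $R$-linear, it is surjective. By Serre duality, $\kappa_*:\Ext^2(T,L)\to\Ext^2(T,T)$ is injective.

Now consider the exact sequences
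\begin{gather*}
\Hom(J,T)\longrightarrow\Ext^1(J,J)\xrightarrow{\ \iota_*\ }\Ext^1(J,L),\\
\Ext^1(L,L)\xrightarrow{\ \iota^*\ }\Ext^1(J,L)\xrightarrow{\ \partial\ }\Ext^2(T,L).
\end{gather*}
The connecting map is natural in the second variable, so $\kappa_*\partial\iota_*=\partial\kappa_*\iota_*=0$. Since $\kappa_*$ is injective on $\Ext^2(T,L)$, we get $\partial\iota_*=0$. Thus the image of $\iota_*$ lies in the image of $\Ext^1(L,L)$. The kernel of $\iota_*$ is a quotient of $\Hom(J,T)=\Hom_Y(I_Z,\OO_Z)$, which has dimension $2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W:=\Pic^{g+r(C)}(D)\times Y^{[n]}$, a smooth connected projective variety of dimension $g+2n$. A Poincar\'e bundle and the universal ideal make the sheaves $I_Z\otimes L_N$ into a flat family over $W$. Apply the integral functor $\Phi^{-1}$ relative to $W$. By Proposition~\ref{prop:points}, every derived fiber of the resulting complex is a stable sheaf. A bounded complex whose derived fibers are sheaves is a flat family of sheaves \cite[Lemma~4.3]{Bridgeland}, so we obtain a morphism
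\[ \psi:W\longrightarrow M_\beta \]
with image $M_{C,n}$. It is injective on closed points, because $I_Z\otimes L_N$ determines its double dual $L_N$ on $Y$, and hence both $Z$ and $N=p_*(L_N(C-O))$.

The tangent space of $M_\beta$ at $\F=\psi(N,Z)$ is $\Ext^1(\F,\F)$ \cite[Corollary~4.5.2]{HL}. Since $\Phi$ is an equivalence, Lemmas~\ref{lem:transforms} and~\ref{lem:ext} give
\[ \dim\Ext^1(\F,\F)\leq\dim\Ext^1(G_N,G_N)+2n. \]
For the line bundle $G_N$ on $C$, the local-to-global sequence reads
\[ 0\longrightarrow H^1(C,\OO_C)\longrightarrow\Ext^1(G_N,G_N)\longrightarrow H^0(C,N_{C/X})=0. \]
So the tangent space has dimension at most $g+2n$. On the other hand, $\psi(W)$ is closed and irreducible of dimension $g+2n$. Therefore $M_\beta$ is smooth of that dimension at every point of $\psi(W)$, and $\psi(W)$ is a connected component. A bijective morphism of smooth connected complex varieties is an isomorphism. This proves~(1).

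The cycles \eqref{eq:cycle} form an algebraic family over $D^{(n)}$ and define a morphism $\tau:D^{(n)}\to\Chow_\beta(X)$. It is proper and injective, hence finite. Proposition~\ref{prop:points} shows that
\begin{equation}\label{eq:support} h_\beta\circ\psi=\tau\circ\rho_n\circ\pr_2 \end{equation}
on closed points, and thus as morphisms on the variety $W$. This proves~(2).

The canonical bundle of $Y^{[n]}$ is the pullback under $\gamma$ of the descent of $K_Y^{\boxtimes n}$ to $Y^{(n)}$ \cite[\S6]{Beauville}. Since $K_Y=p^*N_{D/B}$ and the Picard variety has trivial canonical bundle, $K_W$ is the pullback of the descent of $N_{D/B}^{\boxtimes n}$ to $D^{(n)}$. As $\tau$ is finite, the maps $h_\beta\circ\psi$ and $\rho_n\circ\pr_2$ have the same Stein factor. This factor maps to $D^{(n)}$, so $K_W$ is pulled back from it. This proves~(3).

By \eqref{eq:support} and the K\"unneth formula, the direct image in \eqref{eq:gv} is
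\[ \bigoplus_{j=0}^{2g}H^j\bigl(\Pic^{g+r(C)}(D),\Q\bigr)\otimes\tau_*R\rho_{n*}\Q_{Y^{[n]}}[2n+g-j]. \]
The functor $\tau_*$ is perverse exact, so the left side of \eqref{eq:gv} equals $\sum_j\binom{2g}{j}y^{j-g}Q_n(y)=w^gQ_n(y)$. Lemma~\ref{lem:series} gives \eqref{eq:product}. Finally, the identity $(1+yq^m)(1+y^{-1}q^m)=(1-q^m)^2+wq^m$ rewrites its right side as
\[ w^g\prod_{m\geq1}(1-q^m)^{-12\chi_Y}\left(1+\frac{wq^m}{(1-q^m)^2}\right)^{2g-2}. \]
In this product each factor $w$ comes with a positive power of $q$, which gives the range $g\leq h\leq g+n$. The product begins $1+\bigl(12\chi_Y+(2g-2)w\bigr)q$, which completes the proof of~(4).
\end{proof}

\begin{remark}
Rigidity was used once, to compute $\Ext^1(G_N,G_N)$. Letting $C$ vary in Proposition~\ref{prop:points} recovers the closed points of the moduli fiber over $D$ described in \cite[Theorem~3.1]{Zhao}. The scheme structure of that fiber plays no role in the proof above.
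\end{remark}

\end{document}
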